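\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\jb{\langle v\rangle}
\newcommand\jj{\langle j\rangle}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\sg{\mathsf{g}}
\newcommand\sfK{\mathsf{K}}
\newcommand\oK{\overline{K}_g}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The linearized Landau equation with specular reflection]
{A short proof of well-posedness and regularity for the linearized
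Landau equation with specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong, Guo, and Yastrzhembskiy on
existence, uniqueness, and $S_p$ and H\"older regularity for the linearized
Landau equation with specular reflection. The solution is obtained in one step
by Lions' method, reflected once across the whole boundary, and estimated by a
Neumann series around a Kolmogorov operator with constant coefficients.
No approximating equations and no $S_p$ theory for variable coefficients are
used. The argument applies to $C^2$ domains and to a background perturbation
that is only measurable and small. It also covers the kinetic Fokker-Planck
equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $\Omega\subset\bR^3$ be a bounded domain with outward unit normal $n_x$, and
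put $R_x=I_3-2n_x\otimes n_x$ and $Y=\partial_t+v\cdot\nabla_x$. We study two
equations in $(0,T)\times\Omega\times\bR^3$ under the conditions
\begin{equation}\label{bc}
 f(0,\cdot)=f_0,\qquad f(t,x,v)=f(t,x,R_xv)\quad\text{for }x\in\partial\Omega .
\end{equation}
The first is the kinetic Fokker-Planck equation
\begin{equation}\label{kfp}
 Yf-\nabla_v\cdot(a\nabla_vf)+b\cdot\nabla_vf+\lambda f=\sg .
\end{equation}
The second, our main object, is the Landau equation with Coulomb interaction,
linearized near $\mu=\pi^{-3/2}e^{-|v|^2}$ with a given perturbation
$g=g(t,x,v)$:
\begin{equation}\label{landau}
 Yf=\nabla_v\cdot(\sigma_G\nabla_vf)+a_g\cdot\nabla_vf+\oK f .
\end{equation}
With $\Phi(v)=|v|^{-1}(I_3-|v|^{-2}v\otimes v)$ and convolutions in $v$, its
coefficients are
\begin{align*}
 &\sigma=\Phi*\mu,\qquad \sigma_G=\sigma+\Phi*(\mu^{1/2}g),\qquad
   e_g=\Phi*(\mu^{1/2}\nabla_vg),\\
 &a_g=-\Phi*(v\mu^{1/2}g)-e_g,\qquad \oK=\sfK+J_g,\\
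 &J_g=\nabla_v\cdot(\sigma v)-\sigma v\cdot v-\nabla_v\cdot e_g+v\cdot e_g,\\
 &\sfK f=-\mu^{-1/2}\nabla_v\cdot\big(\mu\,\Phi*[\mu^{1/2}(\nabla_vf+vf)]\big).
\end{align*}
If $g$ is only bounded, $\nabla_vg$ is taken in the sense of distributions.

Dong, Guo, and Yastrzhembskiy \cite[Theorem 1.11]{DGY} proved that
\eqref{landau}, \eqref{bc} has a unique strong solution, and that $f$ and
$\nabla_vf$ are H\"older continuous in $(x,v)$ up to the boundary. They reach the
solution through a discretized diffusion, a damped reflection, a fixed point
argument, and a vanishing viscosity limit. Its regularity comes from the mirror
extension of \cite{GHJO} (see also \cite{Ni}) in local charts and from the
theory of \cite{DY} for VMO coefficients, with the dependence on the ellipticity
constant tracked.

Among later works, Zhu \cite{Zh} proved existence, uniqueness, and H\"older
continuity for \eqref{kfp} with measurable coefficients (see also \cite{Si}),
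and Carrapatoso and Mischler \cite{CM} constructed weak solutions of the Landau
equation with Maxwell reflection. Both pass through inflow problems and a trace
theory; for recent work on that theory, see \cite{NV}, \cite{Va}. The optimal
regularity for smoother coefficients is found in \cite{RW}, and strong solutions
of the Landau equation under other boundary conditions in \cite{OW}.

Here we prove the theorem of \cite{DGY} directly and under weaker hypotheses
(Theorem \ref{thm landau}). The only facts about kinetic equations that we quote
are the classical $L_q$ estimate and embeddings for $Y-\Delta_v$ on the whole
space, stated in Appendix \ref{app B}. Section \ref{sec 2} describes the method
and constructs the reflection. Sections \ref{sec 3} and \ref{sec 4} deal with
weak solutions and their regularity, and Section \ref{sec 5} proves the main
theorem. Subsections \ref{sub kfp1} and \ref{sub kfp2} concern only \eqref{kfp}
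and are not needed for it.

\subsection{Notation}
\begin{itemize}
\item \textit{Geometry.} $z=(t,x,v)$, $\Sigma^T=(0,T)\times\Omega\times\bR^3$,
$\Gamma^T=(0,T)\times\partial\Omega\times\bR^3$, and $\jb=(1+|v|^2)^{1/2}$.
The signed distance to $\partial\Omega$, negative in $\Omega$, is $d(x)$. It is
$C^2$ near $\partial\Omega$ if $\Omega$ is a $C^2$ domain. A function is
\emph{specular} if its values on $\partial\Omega$ are invariant under
$v\mapsto R_xv$.

\item \textit{Matrices.} Symmetric matrices are compared as quadratic forms,
$A:B=A^{ij}B^{ij}$, and $|B|^2=B:B$.

\item \textit{Norms.} We write $\|u\|_{q;k}=\|\jb^ku\|_{L_q}$ and
$$
 \cD_1u=|u|+|\nabla_vu|,\qquad \cD_2u=\cD_1u+|D^2_vu|+|Yu| .
$$
The spaces of \cite{DGY} have the norms
$\|u\|_{L_{q,\theta}}=\|u\|_{q;\theta/q}$ and
$\|u\|_{S_{q,\theta}}=\|\cD_2u\|_{q;\theta/q}$. We omit $\theta$ if it is zero.
Also,
$$
 \|u\|_{\sigma,\theta}^2=\int_{\Sigma^T}
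 (\sigma\nabla_vu\cdot\nabla_vu+\sigma v\cdot v\,u^2)\jb^\theta\,dz .
$$
By $\|u\|_{\cC^\alpha}$ we mean the sum of the norms of $u$ and $\nabla_vu$ in
$L_\infty(dt;C^{\alpha/3,\alpha}_{x,v})$. Here $C^{\alpha/3,\alpha}_{x,v}$
consists of the bounded functions on the closure of the $(x,v)$-domain that are
$\alpha$-H\"older for the distance $|x-x'|^{1/3}+|v-v'|$.

\item \textit{Initial values.} We write $u=u(x,v)\in\cO_{q,\theta}$ if
$|u|_{\cO_{q,\theta}}:=\|\cD_2u\|_{L_{q,\theta}(\Omega\times\bR^3)}$ is finite
and there is a bounded specular function $u_\partial$ such that, for all
$\phi\in C^1_0(\overline\Omega\times\bR^3)$,\footnote{For $q\ge2$ it is
equivalent to use only $\phi$ vanishing near $\{d=0,\ v\cdot n_x=0\}$. Indeed, let
$\chi$ be smooth, $0$ on $(-\infty,1]$, and $1$ on $[2,\infty)$. Multiply $\phi$ by
$\chi_\eta=\chi(\eta^{-2}(d^2+(v\cdot\nabla d)^2))$. The function
$\phi\,v\cdot\nabla_x\chi_\eta$ is $O(\eta^{-1})$ with support of measure
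$O(\eta^2)$, so it tends to $0$ weakly in $L_2$.}
\begin{equation}\label{green0}
 \int_{\Omega\times\bR^3}v\cdot\nabla_x(u\phi)
 =\int_{\partial\Omega\times\bR^3}u_\partial\,\phi\;v\cdot n_x .
\end{equation}

\item \textit{Fixed objects.} We fix $\vartheta\in C_0^\infty(B_1)$ with
$\sum_{j\in\bZ^3}\vartheta(\cdot-j)=1$, so that $\int\vartheta=1$. For $p>14$ we
put $\alpha=1-14/p$ and
\begin{equation}\label{qi}
 \frac1{q_i}=\frac12-\frac i7\Big(\frac12-\frac1p\Big),\qquad i=0,\dots,7 .
\end{equation}
Thus $q_0=2$, $q_6<14$, $q_7=p$, and $1/q_i-1/q_{i+1}<1/14$. The letter $N$
stands for constants whose value may vary.
\end{itemize}

\subsection{Main results}
Both equations have the form $Yf=\nabla_v\cdot G+h$, where $G=a\nabla_vf$ or
$G=\sigma_G\nabla_vf$ and $h$ collects the other terms. We use the solution
classes of \cite{DGY}.

\begin{definition}\label{def fe}
Let $\theta\ge0$ and $f_0\in L_{2,\theta}$. Suppose that
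$f\in L_{2,\theta}(\Sigma^T)$ and that there are
$f_T=f(T,\cdot)\in L_{2,\theta}$ and a bounded specular function $f_\partial$ on
$\Gamma^T$ such that, for all $\phi\in C^1_0(\overline{\Sigma^T})$,
\begin{multline}\label{green}
 \int_{\Sigma^T}(-fY\phi+G\cdot\nabla_v\phi-h\phi)
 +\int_{\Omega\times\bR^3}\big(f_T\phi(T)-f_0\phi(0)\big)\\
 +\int_{\Gamma^T}f_\partial\,\phi\;v\cdot n_x=0 .
\end{multline}
For \eqref{kfp}, $f$ is a \emph{finite energy weak solution} if also
$\nabla_vf\in L_{2,\theta}$. For \eqref{landau}, it is a \emph{finite energy
strong solution} if all this holds for some $\theta\ge0$ with
$\|f\|_{\sigma,\theta}<\infty$, and $f\in S_2(\Sigma^T)$ satisfies the equation
almost everywhere.
\end{definition}

\subsubsection{Kinetic Fokker-Planck equation}
In the next two theorems, $\Omega$ is a bounded $C^2$ domain, $T>0$, and $a,b$ are
measurable, with $a$ symmetric, $\delta I_3\le a\le\delta^{-1}I_3$, and $|b|\le K$.

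\begin{theorem}[Existence and uniqueness]\label{thm kfp1}
Let $\theta\ge0$ and $\sg,f_0\in L_{2,\theta}\cap L_\infty$. There is
$\lambda_0=\lambda_0(\theta,\delta,K)>0$ such that, for $\lambda\ge\lambda_0$, the
problem \eqref{kfp}, \eqref{bc} has a unique finite energy weak solution, and
\begin{gather*}
 \|f_T\|_{L_{2,\theta}}+\lambda^{1/2}\|f\|_{L_{2,\theta}}
 +\|\nabla_vf\|_{L_{2,\theta}}
 \le N(\delta)\big(\lambda^{-1/2}\|\sg\|_{L_{2,\theta}}
 +\|f_0\|_{L_{2,\theta}}\big),\\
 \max\{\|f\|_{L_\infty},\|f_T\|_{L_\infty},\|f_\partial\|_{L_\infty}\}
 \le\lambda^{-1}\|\sg\|_{L_\infty}+\|f_0\|_{L_\infty}.
\end{gather*}
\end{theorem}

\begin{theorem}[Regularity]\label{thm kfp2}
Let $a=I_3$, $\lambda\ge0$, $k\ge2$, $f_0\in\cO_2$, and let $f$ be a finite energy
weak solution of \eqref{kfp}, \eqref{bc}. Put
$$
 \cR=\|\sg\|_{2;k-2}+\|\nabla_vf\|_{2;k}+\|f\|_{2;k-1}
 +(1+\lambda)\big(\|\cD_2f_0\|_{2;k-2}+\|f_0\|_{2;k}\big).
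$$
Then $\|\cD_2f\|_{2;k-2}+\|\cD_1f\|_{7/3;k-2}\le N(k,K,\Omega)\cR$. If $p>14$ and
$k\ge16$, then, with $N=N(p,k,K,\Omega)$,
\begin{equation}\label{kfp p}
 \|\cD_2f\|_{p;k-16}+\|f\|_{\cC^\alpha}
 \le N\big(\cR+\|\sg\|_{p;k-4}+(1+\lambda)\|\cD_2f_0\|_{p;k-4}\big).
\end{equation}
\end{theorem}

Theorem \ref{thm kfp1} contains \cite[Theorem 1.4]{DGY}; uniqueness in this
generality is known from \cite{Zh}. Theorem \ref{thm kfp2} corresponds to
\cite[Theorems 1.6 and 1.8]{DGY}, with the differences explained in Remark
\ref{rem weights}.

\subsubsection{Linearized Landau equation}

\begin{theorem}[Main theorem]\label{thm landau}
There is a nonincreasing function $\varepsilon:(14,\infty)\to(0,1)$ with the
following property. Let
\begin{itemize}
\item[--] $\Omega$ be a bounded $C^2$ domain,
\item[--] $T>0$, $p>14$, and $\theta\ge177p$,
\item[--] $g$ be measurable with $\|g\|_{L_\infty(\Sigma^T)}\le\varepsilon(p)$,
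\item[--] $f_0\in\cO_{2,\theta}\cap\cO_\infty$.
\end{itemize}
Then \eqref{landau}, \eqref{bc} has a unique finite energy strong solution, and
\begin{multline}\label{main}
 \|f\|_{S_{2,\theta-47}}+\|f\|_{S_{p,\theta-176p}}+\|f\|_{\cC^\alpha}
 +\|f_T\|_{L_{2,\theta}}+\|f\|_{L_{2,\theta}}+\|f\|_{\sigma,\theta}\\
 \le N(p,\theta,\Omega,T)\big(|f_0|_{\cO_{2,\theta}}+|f_0|_{\cO_\infty}\big).
\end{multline}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.11]{DGY}. That theorem asks for a threshold
$\theta_0$ depending on $p$, a smallness constant depending on
$\theta\ge\theta_0$, and $S_2$ and $S_p$ weights
$\theta',\theta''\in(1,\theta-3)$. One may take $\theta_0=177p$, the constant
$\varepsilon(\theta)\le\varepsilon(p)$, and $\theta'=\theta''=2$. Three hypotheses
of \cite{DGY} are no longer needed: the $C^3$ regularity of $\Omega$, the
H\"older continuity of $g$ and $\nabla_vg$, and the boundary condition on $g$.
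\end{remark}

\section{Method of the proof}\label{sec 2}

\begin{enumerate}
\item \textbf{Existence.} We impose the boundary condition on the test functions.
The boundary term in the energy computation then vanishes, and the method of
Lions \cite{Li} applies to \eqref{landau} as it stands, with its degenerate and
nonlocal terms. The use of this method for kinetic equations goes back to
\cite{De} and, in domains, to \cite{Ca}. Traces are recovered at the very end,
when the solution is known to be bounded.

\item \textbf{Uniqueness.} We use the mirror extension of \cite{GHJO},
\cite{DGY} without flattening the boundary. The specular problem is
\emph{equivalent} to an interior equation in a larger domain, so the energy
identity follows from an interior mollification in the manner of \cite{DL}.

\item \textbf{Regularity.} The main observation is that the smallness of $g$ can
replace the continuity of the coefficients. Although $\sigma$ degenerates, one
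has $(1-N\varepsilon)\sigma\le\sigma_G\le(1+N\varepsilon)\sigma$. Moreover,
$\sigma$ is invariant under reflections. Hence, near $\overline\Omega$ and near a
velocity $v_0$, the extended diffusion matrix is a small \emph{relative}
perturbation of the constant matrix $\sigma(v_0)$. A linear change of variables,
as in \cite{CSS}, and a Neumann series, as in the Cordes theory of elliptic
equations, give the $S_p$ estimate.
\end{enumerate}

\subsection{Specular test functions}
From now on $\Omega$ is a bounded $C^2$ domain. Let $\cT$ be the space of specular
Lipschitz functions on $\overline{\Sigma^T}$ with compact support.

\begin{definition}
Let $u,G,h,u_0$ be integrable on bounded sets, and put
$$
 \Lambda(\phi)=\int_{\Sigma^T}(-uY\phi+G\cdot\nabla_v\phi-h\phi)
 -\int_{\Omega\times\bR^3}u_0\,\phi(0).
$$
We call $u$ a \emph{specular solution} of
\begin{equation}\label{gen}
 Yu=\nabla_v\cdot G+h,\qquad u(0)=u_0,
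\end{equation}
if $\Lambda(\phi)=0$ for all $\phi\in\cT$ vanishing near $t=T$. It has the
\emph{terminal value} $u_T$ if $\Lambda(\phi)=-\int u_T\phi(T)$ for all
$\phi\in\cT$.
\end{definition}

By mollification, \eqref{green0} and \eqref{green} extend to Lipschitz $\phi$ with
compact support. If $\phi$ is specular, their boundary integrals vanish, because
$v\cdot n_x$ is odd under $R_x$. Thus the solutions of Definition \ref{def fe} are
specular solutions.

\subsection{A reflection across the whole boundary}

\begin{lemma}\label{lem iota}
For some $r_0>0$ there is a $C^2$ diffeomorphism $\iota$ of $\{|d|<2r_0\}$ onto a
neighborhood of $\partial\Omega$ that reverses the sign of $d$ and satisfies
$\iota(x)=x$ and $D\iota(x)=R_x$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
For a $C^3$ domain one can take $\iota=x-2d\nabla d$. In general we average the
normal, as is done for the regularized distance \cite{Lb}. Let
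$\nu\in C^1_0(\bR^3;\bR^3)$ equal $\nabla d$ near $\partial\Omega$, and set
$$
 \cN(x,s)=s\int\nu(x-sy)\vartheta(y)\,dy,\qquad \iota(x)=x-2\cN(x,d(x)).
$$
Integration by parts gives
$$
 \partial_{x_i}\cN=\int\nu(x-sy)\,\partial_i\vartheta\,dy,\qquad
 \partial_s\cN=\int\nu(x-sy)\big(\vartheta-\nabla\cdot(y\vartheta)\big)\,dy .
$$
These are $C^1$ functions, so $\iota$ is $C^2$ near $\partial\Omega$. On the compact
set $\partial\Omega$ we have $\iota(x)=x$ and $D\iota=R_x$, so $\iota$ is a
diffeomorphism near it. Finally, $d\circ\iota+d$ and its gradient vanish on
$\partial\Omega$, whence $d\circ\iota=-d+o(|d|)$.
\end{proof}

\subsection{The equation under the mirror extension}
Let $\Omega'=\{d<r_0\}$. Put $\pi(x)=x$ in $\Omega$ and $\pi=\iota$ in
$\Omega'\setminus\Omega$. For $x\in\Omega'\setminus\partial\Omega$ define
\begin{gather*}
 M=D\pi(x),\qquad J=(\det M)^2,\qquad X=M^{-1}D^2\pi(x)[v,v],\\
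 \Pi(t,x,v)=(t,\pi(x),Mv),\qquad \bar u=u\circ\Pi .
\end{gather*}
Then $\bar u=u$ in $\Omega$, the matrices $M^{\pm1}$ are bounded, and
$|X|\le N|v|^2$. The Jacobian $J$ of $\Pi$ tends to $1$ at $\partial\Omega$ from
both sides, so $J^{\pm1}$ are Lipschitz in $\Omega'$.

\begin{lemma}\label{lem mirror}
Let $\nabla_vu$ be integrable on bounded sets. Then $u$ is a specular solution of
\eqref{gen} if and only if
\begin{equation}\label{ext}
 Y\bar u=\nabla_v\cdot(M^{-1}\bar G)+X\cdot\nabla_v\bar u+\bar h,
 \qquad \bar u(0)=\bar u_0,
\end{equation}
holds weakly, the test functions being Lipschitz with compact support in
$[0,T)\times\Omega'\times\bR^3$.
\end{lemma}

\begin{proof}
Fold such a test function onto $\Sigma^T$ by setting
$\phi^\flat(z)=\sum_{\Pi z'=z}\phi(z')$; the sum has one or two terms. The function
$\phi^\flat$ is Lipschitz with boundary values $\phi(t,x,v)+\phi(t,x,R_xv)$, so
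$\phi^\flat\in\cT$. Every $\psi\in\cT$ vanishing near $t=T$ arises in this way.
Indeed, take $\chi\in C^1_0(\iota(\{|d|<r_0\}))$ equal to $1/2$ near
$\partial\Omega$. Let $\phi=(1-\chi)\psi$ in $\Omega$ and $\phi=(\chi\psi)\circ\Pi$
outside. The two pieces agree on $\partial\Omega$ since $\psi$ is specular, and
$\phi^\flat=\psi$.

Off $\partial\Omega$, the chain rule gives
$$
 \overline{\nabla_v\psi}=M^{-T}\nabla_v\bar\psi,\qquad
 \overline{Y\psi}=(Y-X\cdot\nabla_v)\bar\psi .
$$
Changing variables in the second term of $\phi^\flat$, we get
$$
 \Lambda(\phi^\flat)=\int J\big(-\bar u\,(Y-X\cdot\nabla_v)\phi
 +M^{-1}\bar G\cdot\nabla_v\phi-\bar h\phi\big)-\int J\bar u_0\,\phi(0),
$$
where $x$ now ranges over $\Omega'$. By Jacobi's formula,
$$
 YJ=2J\operatorname{tr}\big(M^{-1}(v\cdot\nabla_x)M\big)=J\,\nabla_v\cdot X .
$$
Hence $J(Y-X\cdot\nabla_v)\phi=Y(J\phi)-\nabla_v\cdot(XJ\phi)$, and the identity
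$\Lambda(\phi^\flat)=0$ is exactly \eqref{ext} tested with $J\phi$. Since
$\phi\mapsto J\phi$ is a bijection of the test functions, the lemma follows.
\end{proof}

Suppose that $u$ is a specular solution of
$Yu+\lambda u=\nabla_v\cdot(a\nabla_vu)+h$, where $a$ is symmetric and
$a,\nabla_va$ are bounded. Let $\zeta=(1-d_+/\rho)_+\,\xi(v)$ with $\rho<r_0$ and
$\xi$ smooth. By the lemma, $W=\zeta\bar u$ satisfies, for all $(x,v)\in\bR^6$,
\begin{equation}\label{W}
 YW+\lambda W=\nabla_v\cdot(A\nabla_vW)+H,
\end{equation}
where $A=M^{-1}\bar aM^{-T}$ and
\begin{equation}\label{H}
 H=\zeta(\bar h+X\cdot\nabla_v\bar u)
 +\bar u\big(Y\zeta-\nabla_v\cdot(A\nabla_v\zeta)\big)
 -2A\nabla_v\zeta\cdot\nabla_v\bar u .
\end{equation}

\section{Finite energy weak solutions}\label{sec 3}

\subsection{The chain rule}

\begin{lemma}\label{lem chain}
Let $u$ be a specular solution of \eqref{gen}, with
$u_0\in C^1_0(\Omega\times\bR^3)$ and with $u,\nabla_vu,G,h$ square integrable on
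bounded sets. If $\beta\in C^1(\bR)$ and $\beta'$ is Lipschitz, then $\beta(u)$ is a
specular solution of
\begin{equation}\label{chain}
 Y\beta(u)=\nabla_v\cdot(\beta'(u)G)+\beta'(u)h-G\cdot\nabla_v[\beta'(u)]
\end{equation}
with the initial value $\beta(u_0)$.
\end{lemma}

\begin{proof}
Write \eqref{ext} as $YU=\nabla_v\cdot G'+h'$. For $t<0$ set $U=\bar u_0$, $G'=0$,
and $h'=v\cdot\nabla_x\bar u_0$. The equation then holds in the open set
$(-\infty,T)\times\Omega'\times\bR^3$. Convolve it with a mollifier $\omega_\eta$ of
width $\eta$ in $(t,x)$ and $\eta^2$ in $v$:
$$
 YU_\eta=\nabla_v\cdot G'_\eta+h'_\eta+(v\cdot\nabla_x\omega_\eta)*U .
$$
The last term tends to $0$ in $L_{2,\rm loc}$, since
$\|v\cdot\nabla_x\omega_\eta\|_{L_1}\le N\eta$. Write \eqref{chain} for the smooth
function $U_\eta$ and let $\eta\to0$. The factor $\nabla_v[\beta'(U_\eta)]$
converges weakly in $L_{2,\rm loc}$ and all the others converge strongly, so
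\eqref{chain} holds for $U,G',h'$. Since
$M^{-1}\bar G\cdot\nabla_v[\beta'(\bar u)]=\overline{G\cdot\nabla_v[\beta'(u)]}$,
the resulting equation is the extension \eqref{ext} of \eqref{chain}. Now apply the
``if'' part of Lemma \ref{lem mirror}.
\end{proof}

\subsection{Existence and uniqueness}
We treat both equations at once by considering
\begin{equation}\label{both}
 Yf+\lambda f=\nabla_v\cdot(a\nabla_vf)+b\cdot\nabla_vf+Cf+\sg,\qquad f(0)=f_0 .
\end{equation}
Fix $\theta\ge0$ and $K\ge1$. We assume that $a$ is symmetric, that
$$
 K^{-1}\jb^{-3}I_3\le a\le KI_3,\qquad |b\cdot\xi|^2\le K\,a\xi\cdot\xi,
$$
and that $C=C(t,x)$ is a measurable family of operators of norm at most $K$ on
both $L_2(\bR^3)$ and $L_{2,\theta}(\bR^3)$. Let $w=1$ or $w=\jb^\theta$. Since
$|\nabla w|\le\theta w$, Young's inequality gives $\lambda_0=\lambda_0(\theta,K)>0$
such that, for $\lambda\ge\lambda_0$, the form
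$$
 B_w(u,\phi)=\int_{\bR^3}\big[a\nabla_vu\cdot\nabla_v(w\phi)
 +(\lambda u-b\cdot\nabla_vu-Cu)\,w\phi\big]\,dv
$$
satisfies
\begin{equation}\label{coer}
 B_w(u,u)\ge\frac12\int_{\bR^3}(a\nabla_vu\cdot\nabla_vu+\lambda u^2)\,w\,dv .
\end{equation}

\begin{proposition}\label{prop weak}
$(i)$ If $\lambda\ge\lambda_0$ and $\sg,f_0\in L_{2,\theta}$, then \eqref{both} has a
specular solution $f$ with a terminal value $f_T$, and
\begin{multline}\label{energy}
 \|f_T\|_{L_{2,\theta}}^2+\lambda\|f\|^2_{L_{2,\theta}}
 +\|a^{1/2}\nabla_vf\|^2_{L_{2,\theta}}\\
 \le4\big(\lambda^{-1/2}\|\sg\|_{L_{2,\theta}}+\|f_0\|_{L_{2,\theta}}\big)^2 .
\end{multline}

$(ii)$ For any $\lambda\in\bR$ there is at most one specular solution with
$f,a^{1/2}\nabla_vf\in L_2$. This is also true for $\Omega=\bR^3$, with no boundary
condition.
\end{proposition}

\begin{proof}
$(i)$ Let $w=\jb^\theta$. Let $\cH$ be the Hilbert space of pairs $(f,f_T)$ whose
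squared norm is the left-hand side of \eqref{energy}. For $\phi\in\cT$, the Riesz
theorem defines $S\phi\in\cH$ by
$$
 \big((f,f_T),S\phi\big)_{\cH}=-\int_{\Sigma^T}wf\,Y\phi
 +\int_0^T\!\!\int_\Omega B_w(f,\phi)+\int_{\Omega\times\bR^3}wf_T\,\phi(T).
$$
Put $[\phi]^2=\|(\phi,\phi(T))\|_\cH^2+\|\phi(0)\|^2_{L_{2,\theta}}$. Since
$w\phi^2$ is specular,
$$
 -2\int_{\Sigma^T}w\phi\,Y\phi
 =\|\phi(0)\|^2_{L_{2,\theta}}-\|\phi(T)\|^2_{L_{2,\theta}} .
$$
By \eqref{coer}, we get $((\phi,\phi(T)),S\phi)_\cH\ge[\phi]^2/2$, and hence
$[\phi]\le2\|S\phi\|_\cH$. Therefore
$$
 S\phi\mapsto\int_{\Sigma^T}w\,\sg\,\phi+\int_{\Omega\times\bR^3}wf_0\,\phi(0)
$$
is a well-defined linear functional on $S\cT\subset\cH$, of norm at most
$2(\lambda^{-1/2}\|\sg\|_{L_{2,\theta}}+\|f_0\|_{L_{2,\theta}})$. Represent it by a
pair $(f,f_T)\in\cH$ of the same norm. This is the required solution, because
$w\cT=\cT$.

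$(ii)$ Multiplying by an exponential in $t$, we may assume $\lambda\ge\lambda_0$. Let
$u$ be the difference of two solutions. Apply Lemma \ref{lem chain} with
$\beta(s)=s^2/2$; if $\Omega=\bR^3$, omit the reflection in its proof. Test with
$(\tau-t)_+\chi_\ell$, where $\tau<T$, $\chi_\ell=\chi(x/\ell^2)\chi(v/\ell)$, and
$\chi\in C_0^\infty$ is radial and equals $1$ near $0$. Since
$|Y\chi_\ell|+|\nabla_v\chi_\ell|\le N/\ell$, letting $\ell\to\infty$ gives
\begin{equation}\label{uniq}
 \int_0^\tau\!\!\int_\Omega\Big(\frac12\int_{\bR^3}u^2\,dv
 +(\tau-t)B_1(u,u)\Big)\,dx\,dt\le0 .
\end{equation}
By \eqref{coer}, $u=0$.
\end{proof}

\subsection{Traces of bounded solutions}

\begin{lemma}\label{lem trace}
Let $f$ be a bounded specular solution of \eqref{gen} with the initial value $f_0$
and a terminal value $f_T$. Then \eqref{green} holds with a specular $f_\partial$
such that $\|f_\partial\|_{L_\infty}\le\|f\|_{L_\infty}$.
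\end{lemma}

\begin{proof}
For Lipschitz $\phi$ with compact support, let
$\Lambda'(\phi)=\Lambda(\phi)+\int f_T\phi(T)$. This functional vanishes at
$\phi\min\{1,-d/\eta\}\in\cT$. Letting $\eta\to0$, we find
$$
 |\Lambda'(\phi)|=\lim_{\eta\to0}\frac1\eta
 \Big|\int_{\{-\eta<d<0\}}f\phi\;v\cdot\nabla d\,dz\Big|
 \le\|f\|_{L_\infty}\int_{\Gamma^T}|\phi|\,|v\cdot n_x| .
$$
The Hahn-Banach theorem and the duality between $L_1$ and $L_\infty$ give
\eqref{green} and the bound on $f_\partial$. For
$\phi\in C^1_0((0,T)\times\Omega'\times\bR^3)$, the identity
$\Lambda'(\phi^\flat)=0$ becomes
$$
 \int_{\Gamma^T}\big(f_\partial(t,x,v)-f_\partial(t,x,R_xv)\big)\phi\;v\cdot n_x=0 .
$$
Thus $f_\partial$ is specular.
\end{proof}

\subsection{Proof of Theorem \ref{thm kfp1}}\label{sub kfp1}
Proposition \ref{prop weak}, with $C=0$ and $-b$ in place of $b$, gives a unique
specular solution and the first estimate. Let
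$m=\lambda^{-1}\|\sg\|_{L_\infty}+\|f_0\|_{L_\infty}$. We claim that $|f|\le m$. By
\eqref{energy} and uniqueness, $f$ depends continuously on $f_0\in L_{2,\theta}$,
so we may assume $f_0\in C^1_0(\Omega\times\bR^3)$. Repeat the proof of
\eqref{uniq} for $f$ with $\beta(s)=(s-m)_+^2/2$. For $u=(f-m)_+$ we have
$u(\sg-\lambda f)\le-\lambda u^2$, so $u$ satisfies \eqref{uniq} and vanishes. The
same applies to $-f$, which proves the claim.

Testing with $\phi(x,v)(t-T+\eta)_+/\eta$, $\phi\in C_0^1(\Omega\times\bR^3)$, shows
that $\eta^{-1}\int_{T-\eta}^Tf\,dt\to f_T$ in distributions. Hence $|f_T|\le m$.
Lemma \ref{lem trace} completes the proof. \qed

\section{Regularity of weak solutions}\label{sec 4}

\subsection{Small relative perturbations of a constant matrix}
Let $C_q$ be the best constant in Theorem \ref{thm K} $(i)$. By interpolation it is
bounded for $q\in[2,p]$. We define the nonincreasing function
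$$
 \gamma=\gamma(p)=\tfrac14\big(1+\sup\nolimits_{2\le q\le p}C_q\big)^{-1}.
$$

\begin{lemma}\label{lem pert}
Let
\begin{itemize}
\item[--] $q\in[2,p]$, $\lambda\ge0$, $\delta\in(0,1]$, and $A_0\ge\delta I_3$ be a
constant symmetric matrix,
\item[--] $W$ solve \eqref{W} in $(-\infty,T)\times\bR^6$, with
$W,\nabla_vW,H\in L_2\cap L_q$,
\item[--] $W$ vanish for $t<-1$ and for $(x,v)$ outside a closed set $Z$,
\item[--] $A$ be measurable and symmetric, with $|\nabla_vA|\le K$ and
\begin{equation}\label{close}
 (1-\gamma)A_0\le A\le(1+\gamma)A_0
\end{equation}
for $(x,v)$ within some distance $\rho>0$ of $Z$.
\end{itemize}
Then $W\in S_q$, and
$\|W\|_{S_q}\le N(p,K)\,\delta^{-1}\big\||H|+\cD_1W\big\|_{L_q}$.
\end{lemma}

\begin{proof}
Replace $A$ with $A_0+(1-\operatorname{dist}(\cdot,Z)/\rho)_+(A-A_0)$. This does not
change $A$ or $\nabla_vA$ a.e.\ on $Z$. Now \eqref{close} holds everywhere, and
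$b^j:=\partial_{v_i}A^{ij}$ is bounded. With $H'=H+b\cdot\nabla_vW+W$, the function
$W$ solves
\begin{equation}\label{V}
 YV+(\lambda+1)V=\nabla_v\cdot(A\nabla_vV)-b\cdot\nabla_vV+H' .
\end{equation}
For $V\in S_2$ the right-hand side equals $A:D_v^2V+H'$.

Let $P=A_0^{1/2}$. The substitution $(x,v)\mapsto(Px,Pv)$ commutes with $Y$, turns
$A_0:D_v^2$ into $\Delta_v$, and has a constant Jacobian. By Theorem \ref{thm K},
the operator $Y-A_0:D^2_v+\lambda+1$ therefore has an inverse $E_0:L_s\to S_s$, and
\begin{equation}\label{E0}
 (\lambda+1)\|E_0F\|_{L_s}+\|P(D_v^2E_0F)P\|_{L_s}\le(4\gamma)^{-1}\|F\|_{L_s},
 \qquad s=2,q .
\end{equation}
By \eqref{close}, $|(A-A_0):B|\le\sqrt3\,\gamma|PBP|$ for every matrix $B$. Hence the
operator $F\mapsto(A-A_0):D_v^2E_0F$ has norm less than $1/2$ on $L_2$ and on $L_q$.
The Neumann series gives $F\in L_2\cap L_q$, vanishing for $t<-1$, such that
$$
 F=H'+(A-A_0):D_v^2E_0F,\qquad \|F\|_{L_q}\le2\|H'\|_{L_q}.
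$$
Then $V=E_0F\in S_2\cap S_q$ also solves \eqref{V} and vanishes for $t<-1$. By
Proposition \ref{prop weak} $(ii)$, $W=V$. The estimate follows from \eqref{E0},
since $|D_v^2V|\le\delta^{-1}|P(D_v^2V)P|$ and
$YV=F+\operatorname{tr}(P(D_v^2V)P)-(\lambda+1)V$.
\end{proof}

\begin{remark}[Reduction to a zero initial value]\label{rem past}
Let $f$ be a specular solution on $(0,T)$ with $f_0\in\cO_2$. Let $\kappa(t,v)$ be
smooth and radial in $v$, with $\kappa(-1,\cdot)=0$ and $\kappa(0,\cdot)=1$. By
\eqref{green0}, $\kappa f_0$ is a specular solution of $Yu=Y(\kappa f_0)$ on $(-1,0)$,
with the initial value $0$ and the terminal value $f_0$. So we may continue $f$ by
$\kappa f_0$ and add the two weak formulations. This gives a specular solution on
$(-1,T)$ with a zero initial value, which we extend by zero to $t<-1$.
\end{remark}

\subsection{Proof of Theorem \ref{thm kfp2}}\label{sub kfp2}
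We may assume that the right-hand sides are finite. Use Remark \ref{rem past} with
$\kappa=(1+t)e^{t\jb^4}$. For $t<0$, set $b=0$ and $\sg=(Y-\Delta_v+\lambda)f$. For such
$t$,
$$
 \cD_1f\le Ne^{t\jb^4/2}\cD_1f_0,\qquad
 |\sg|\le N(1+\lambda)e^{t\jb^4/2}\big(\cD_2f_0+\jb^4|f_0|\big),
$$
and the $L_q$ norm of the exponential in $t$ is at most $N\jb^{-4/q}$. Hence, on
$(-1,T)$,
$$
 \|\sg\|_{2;k-2}+\|\nabla_vf\|_{2;k}+\|f\|_{2;k-1}\le N\cR .
$$
If $k\ge16$, then $\|\sg\|_{q_i;k-2-2i}$, $1\le i\le7$, is also bounded by the
right-hand side of \eqref{kfp p}. This follows by interpolation between the
exponents $2$ and $p$. For the term $\jb^4|f_0|$ one uses
$\|f_0\|_{q_i;k-4i/7}\le\|f_0\|_{2;k}+\|f_0\|_{p;k-4}$ and
$k+2-2i-4/q_i\le k-4i/7$.

The matrix $A=M^{-1}M^{-T}$ is independent of $v$ and satisfies $|A-I_3|\le Nd_+$,
because $R_x$ is orthogonal. Choose $\rho<r_0/2$ so that \eqref{close} holds with
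$A_0=I_3$ for $d<2\rho$ (for the first assertion, fix $p=15$). Let $2\le l\le k$ and
$W=(1-d_+/\rho)_+\jb^{l-2}\bar f$. Lemma \ref{lem pert} and \eqref{H} give
$$
 \|W\|_{S_q}\le N\big(\|\sg\|_{q;l-2}+\|\nabla_vf\|_{q;l}+\|f\|_{q;l-1}\big).
$$
Apply this with $(q,l)=(q_i,k-2i)$ for $i=0,\dots,7$ in turn, followed each time by
Theorem \ref{thm K} $(ii)$. The step $i=0$ gives the first assertion, and the step
$i=7$ gives \eqref{kfp p}. \qed

\begin{remark}\label{rem weights}
Theorem \ref{thm kfp2} differs from the printed Theorems 1.6 and 1.8 of \cite{DGY}
in three ways, none of which concerns Theorem \ref{thm landau}. First, $\cR$
includes $\|f_0\|_{2;k}$, which is finite by definition for a solution with this
weight. Second, the initial terms carry the factor $1+\lambda$; solutions of the
form $e^{-\lambda t}u$ show that some dependence on $\lambda$ is unavoidable. Third,
the weight multiplies the function, as it does in the proofs in \cite{DGY}, and not
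the measure.

The third change is necessary. Let $\Omega=B_1$, $b=0$, and let $V$ be large. Put
$c(t)=(\cos Vt,\sin Vt,0)$ and
$$
 f=\varphi\big(V^2t-2,\ V^3(x-c(t)),\ V(x\times v-Ve_3),\
 V^2(|v|^2-|x\times v|^2)\big),
$$
where $\varphi$ is smooth, supported in the unit ball of $\bR^8$, and equal to $1$
near $0$. The last two arguments are specular and annihilated by $Y$, and
$|v|^2-|x\times v|^2=(x\cdot v)^2+(1-|x|^2)|v|^2$. So on the support of $f$ we have
$1-|x|\le NV^{-4}$, $|v-c'(t)|\le NV^{-1}$, and $V\cD_1f+\cD_2f\le NV^2$. Both the
support and the set $\{f=1\}$ have measure of order $V^{-15}$. Thus, with $\sg$
defined by \eqref{kfp}, $\|\sg\|_{L_2}+\|\cD_1f\|_{L_{2,2}}\le NV^{-11/2}$. On the
other hand, the Poincar\'e inequality in $v$ gives
$\|\nabla_vf\|_{L_{7/3}}\ge N^{-1}V^{-11/2+1/14}$.
\end{remark}

\section{Proof of the main theorem for the linearized Landau equation}\label{sec 5}

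\subsection{The weighted \texorpdfstring{$S_q$}{Sq} estimate}
In the next statement all norms are taken over $(-1,T)\times\Omega\times\bR^3$.

\begin{proposition}\label{prop reg}
Let
\begin{itemize}
\item[--] $p>14$, $q\in[2,p]$, and $k\ge0$,
\item[--] $a$ be measurable and symmetric, with $|\nabla_va|\le K$ and
\begin{equation}\label{rel}
 (1-\gamma/3)\sigma\le a\le(1+\gamma/3)\sigma,
\end{equation}
\item[--] $u$ be a specular solution of $Yu=\nabla_v\cdot(a\nabla_vu)+h$ with
$u(-1)=0$,
\item[--] $\cR:=\big\|\cD_1u+|h|\big\|_{q;k+22}$ be finite.
\end{itemize}
Then $\|\cD_2u\|_{q;k}\le N\cR$, where $N=N(p,q,k,K,\Omega)$. The same bound holds for
$\|\cD_1u\|_{q_{i+1};k}$ if $q=q_i$ with $i\le6$, and for $\|u\|_{\cC^\alpha}$ if $q=p$.
\end{proposition}

\begin{proof}
\textbf{Localization.} Let $0<r<\min\{1,r_0/2\}$ be chosen below. For $j,m\in\bZ^3$ put
$\rho_j=r\jj^{-3}$ and
$$
 \zeta_{jm}=(1-d_+/\rho_j)_+\,\vartheta(v-j)\,\vartheta(v/\rho_j-m),\qquad
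 W_{jm}=\zeta_{jm}\bar u .
$$
We discard the $\zeta_{jm}$ that vanish identically. At most $N\rho_j^{-3}$ remain for
each $j$, and $u=\sum W_{jm}$ for $x\in\Omega$. Each $W_{jm}$ has bounded support and
solves \eqref{W} with $\lambda=0$ and with $H=H_{jm}$ given by \eqref{H}.

\textbf{Freezing the coefficients.} Let $\widehat\sigma(x,v)=M^{-1}\sigma(Mv)M^{-T}$. By
\eqref{rel},
$$
 (1-\gamma/3)\widehat\sigma\le A\le(1+\gamma/3)\widehat\sigma .
$$
We use Lemma \ref{lem coef} $(i)$. The matrix $\widehat\sigma$ equals $\sigma(v)$ in
$\Omega$, and so does its limit $R_x\sigma(R_xv)R_x$ on $\partial\Omega$ from outside.
Outside $\overline\Omega$ we have
$|\nabla_x\widehat\sigma|\le N(1+|v||\nabla\sigma(Mv)|)\le N$. Put $v_0=\rho_jm$. Within
the distance $\rho_j$ of the support of $\zeta_{jm}$, we get
$$
 |\widehat\sigma(x,v)-\sigma(v_0)|\le N(d_+(x)+|v-v_0|)\le N(\Omega)\,r\jj^{-3}.
$$
Since $|v_0-j|\le2$, we also have $\sigma(v_0)\ge N^{-1}\jj^{-3}I_3$. So we can fix
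$r=r(p,\Omega)$ such that $\widehat\sigma$ lies between $(1\pm\gamma/3)\sigma(v_0)$ on
this set. Then \eqref{close} holds with $A_0=\sigma(v_0)$ and $\delta=N^{-1}\jj^{-3}$.

\textbf{Summation.} On the support of $\zeta_{jm}$ we have
$|X|+\cD_2\zeta_{jm}\le N\jj^6$, $|A|+|\nabla_vA|\le N$, and
$\langle Mv\rangle\ge N^{-1}\jj$. By \eqref{H} and Lemma \ref{lem pert},
$$
 \|W_{jm}\|_{S_q}\le N\jj^3\big\||H_{jm}|+\cD_1W_{jm}\big\|_{L_q}
 \le N\jj^{3+6-k-22}\cR .
$$
There are at most $N\jj^9$ indices $m$ for each $j$. Therefore
$$
 \sum_{j,m}\jj^k\|W_{jm}\|_{S_q}\le N\cR\sum_{j\in\bZ^3}\jj^{-4}\le N\cR .
$$
All three bounds now follow from the triangle inequality and Theorem \ref{thm K}
$(ii)$ applied to each $W_{jm}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm landau}}
Set $\varepsilon(p)=\gamma(p)/(3N_0)$, where $N_0\ge1$ is the absolute constant in
Lemma \ref{lem coef} $(ii)$. Then $a=\sigma_G$ satisfies \eqref{rel}. Let
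$\cI=|f_0|_{\cO_{2,\theta}}+|f_0|_{\cO_\infty}$.

\textbf{Step 1: existence of a specular solution, and uniqueness.}
By Lemma \ref{lem coef}, Proposition \ref{prop weak} applies with $a=\sigma_G$,
$b=a_g$, $C=\oK$, $\sg=0$, and $K=K(\theta)$. Solve \eqref{both} with
$\lambda=\lambda_0$ and multiply by $e^{\lambda_0t}$. We obtain a specular solution
$f$ of \eqref{landau} with a terminal value $f_T$. By \eqref{energy} and Lemma
\ref{lem coef} $(i)$,
\begin{equation}\label{start}
 \|f_T\|_{L_{2,\theta}}+\|f\|_{L_{2,\theta}}+\|f\|_{\sigma,\theta}
 +\|\cD_1f\|_{2;(\theta-3)/2}\le N\cI .
\end{equation}
Any finite energy strong solution is a specular solution of class $S_2$. By
Proposition \ref{prop weak} $(ii)$, it coincides with $f$.

\textbf{Step 2: regularity.}
Continue $f$ to $(-1,0)$ by $(1+t)f_0$, and put $\sigma_G=\sigma$ there. By Remark
\ref{rem past}, $f$ is a specular solution of
$Yf=\nabla_v\cdot(\sigma_G\nabla_vf)+h$ with $f(-1)=0$. Here
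$h=a_g\cdot\nabla_vf+\oK f$ for $t>0$, and $|h|+\cD_1f\le N\cD_2f_0$ for $t<0$. In
particular, the bound on $\cD_1f$ in \eqref{start} holds on $(-1,T)$. For $q\ge2$ we
have
$$
 \|\cD_2f_0\|_{q;\theta/q}\le|f_0|_{\cO_{2,\theta}}^{2/q}|f_0|_{\cO_\infty}^{1-2/q}
 \le\cI .
$$
Together with Lemma \ref{lem coef} $(iii)$ and $(iv)$, this gives
\begin{equation}\label{h}
 \|h\|_{q;k}\le N\big(\|\cD_1f\|_{q;k}+\cI\big),\qquad 2\le q\le p,\quad
 0\le k\le\theta/q .
\end{equation}

Proposition \ref{prop reg} with $q=2$ and $k=(\theta-47)/2$ now yields
$\|f\|_{S_{2,\theta-47}}\le N\cI$. Next, let $k_i=\theta/p-22i$, so that $k_8\ge1$. By
\eqref{start}, $\|\cD_1f\|_{q_0;k_0}\le N\cI$. By \eqref{h} and Proposition
\ref{prop reg},
$$
 \|\cD_1f\|_{q_{i+1};k_{i+1}}\le N\big(\|\cD_1f\|_{q_i;k_i}+\cI\big),
 \qquad i=0,\dots,6 .
$$
Thus $\|\cD_1f\|_{p;k_7}\le N\cI$. A last application, with $q=p$, gives
$\|\cD_2f\|_{p;k_8}+\|f\|_{\cC^\alpha}\le N\cI$. Since $pk_8=\theta-176p$, this proves
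\eqref{main}.

\textbf{Step 3: the boundary values.}
By Step 2, $f$ is bounded, so Lemma \ref{lem trace} gives \eqref{green} with a bounded
specular $f_\partial$. Since $f\in S_2$ and $\nabla_v\sigma_G$ is bounded,
\eqref{landau} holds almost everywhere. Hence $f$ is a finite energy strong solution.
\qed

\appendix

\section{The coefficients of the Landau operator}\label{app A}

Bounds of the following kind are well known (see \cite[Lemmas 2 and 3]{G}). We include
a proof, since we need them with no derivative of $g$.

\begin{lemma}\label{lem coef}
There is an absolute constant $N_0\ge1$ such that the following holds if
$\|g\|_{L_\infty}\le1$.
\begin{itemize}
\item[$(i)$] $N_0^{-1}\jb^{-3}I_3\le\sigma\le N_0I_3$, $\ \sigma v\cdot v\le N_0$, and
$|\nabla\sigma|\le N_0\jb^{-2}$. Moreover, $\sigma(Rv)=R\sigma(v)R^T$ for every
orthogonal matrix $R$.
\item[$(ii)$] $\pm(\sigma_G-\sigma)\le N_0\|g\|_{L_\infty}\sigma$ and
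$|\nabla_v\sigma_G|\le N_0$.
\item[$(iii)$] $|a_g\cdot\xi|^2\le N_0\,\sigma\xi\cdot\xi$ for all $\xi\in\bR^3$.
\item[$(iv)$] $\|\jb^k\oK u\|_{L_q(\bR^3)}\le N(k)\|\jb^ku\|_{L_q(\bR^3)}$ for $k\ge0$ and
$q\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, for $\omega=\mu$ and for $\omega=\mu^{1/2}$,
\begin{equation}\label{form}
 (\Phi*\omega)\xi\cdot\xi=\int\frac{|(v-v')\times\xi|^2}{|v-v'|^3}\,\omega(v')\,dv'
 \asymp\jb^{-3}\big(|\xi|^2+|v\times\xi|^2\big).
\end{equation}
For the lower bound, integrate over $|v'|<1$, where $|v-v'|\le2\jb$, and expand the
square. The cross term is odd in $v'$. The upper bound is clear on the set
$|v-v'|\ge\jb/2$. On its complement, $\omega(v')\le N\jb^{-5}$ and the fraction is at
most $|\xi|^2/|v-v'|$, so the contribution is at most $N\jb^{-3}|\xi|^2$.

Next, $\Phi=D^2|v|$. Hence $|\nabla\Phi|\le N|v|^{-2}$,
$\Psi:=\nabla\cdot\Phi=-2v/|v|^3$, and $\nabla\cdot\Psi=-8\pi\delta_0$. The same
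splitting as above gives
\begin{equation}\label{conv}
 |\cdot|^{-2}*\mu^{1/4}\le N\jb^{-2}.
\end{equation}
The matrix $s=\sigma_G-\sigma$ satisfies $\pm s\le\|g\|_{L_\infty}\Phi*\mu^{1/2}$, because
$\Phi\ge0$. Now $(i)$ and $(ii)$ follow from \eqref{form}, \eqref{conv}, and
$\Phi(Rv)=R\Phi(v)R^T$.

Since $\Phi(v)v=0$, we have $\Phi*(vF)=(\Phi*F)v$. Using also
$\nabla\mu^{1/2}=-v\mu^{1/2}$, we get
\begin{gather*}
 e_g=\Psi*(\mu^{1/2}g)+sv,\qquad a_g=-\Psi*(\mu^{1/2}g)-2sv,\\
 \nabla_v\cdot e_g=-8\pi\mu^{1/2}g+\Psi^i*(v_i\mu^{1/2}g),\qquad
 \nabla_v\cdot(\sigma v)=\Psi^i*(v_i\mu).
\end{gather*}
By $(i)$ and $(ii)$,
$|sv\cdot\xi|^2\le N(\sigma v\cdot v)(\sigma\xi\cdot\xi)\le N\sigma\xi\cdot\xi$. By
\eqref{conv}, the convolutions with $\Psi$ are $O(\jb^{-2})$. This proves $(iii)$ and
shows that $J_g$ is bounded. In the same way,
\begin{align*}
 \sfK u&=-\mu^{-1/2}\nabla_v\cdot
 \big(\mu\,[\Psi*(\mu^{1/2}u)+2\Phi*(v\mu^{1/2}u)]\big)\\
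 &=8\pi\mu u+4\int\big(v\cdot\Phi(v-v')v'-|v-v'|^{-1}\big)
 \mu^{1/2}(v)\mu^{1/2}(v')\,u(v')\,dv' .
\end{align*}
After multiplication by $\jb^k$, the kernel is bounded by
$N(k)\mu^{1/4}(v)\mu^{1/4}(v')/|v-v'|$. Schur's test gives $(iv)$.
\end{proof}

\section{\texorpdfstring{$S_q$}{Sq} theory for the Kolmogorov operator with constant
coefficients}\label{app B}

\begin{theorem}\label{thm K}
Let $1<q<\infty$ and $T\le\infty$, and take all spaces over $(-\infty,T)\times\bR^6$.
The constants below depend only on the exponents.

$(i)$ For $\lambda>0$, the operator $Y-\Delta_v+\lambda$ maps $S_q$ bijectively onto
$L_q$, and its inverse $E$ satisfies
$$
 \lambda\|EF\|_{L_q}+\|D^2_vEF\|_{L_q}\le C_q\|F\|_{L_q}.
$$
The kernel of $E$ is Kolmogorov's fundamental solution multiplied by
$e^{-\lambda(t-t')}$. In particular, $E$ does not depend on $q$, and $EF$ vanishes for
$t<\tau$ whenever $F$ does.

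$(ii)$ If $q<14$ and $0\le1/q-1/r\le1/14$, then $\|\cD_1u\|_{L_r}\le N\|u\|_{S_q}$. If
$q>14$, then $\|u\|_{\cC^{1-14/q}}\le N\|u\|_{S_q}$.
\end{theorem}

For $(i)$, see \cite{BCM} and \cite{BCLP}. In the form stated, it is also the case
$a=I_3$ of the main theorem of \cite{DY}, and all $\lambda>0$ are equivalent by scaling.
For $(ii)$, see \cite{Fo} and \cite[Theorem 2.1]{PR}. The case $T<\infty$ of $(ii)$
reduces to $T=\infty$: extend $(Y-\Delta_v+1)u$ by zero and apply $E$.

\begin{thebibliography}{99}

\bibitem{BCM} M. Bramanti, M. C. Cerutti, M. Manfredini, \emph{$L^p$ estimates for some
ultraparabolic operators with discontinuous coefficients}, J. Math. Anal. Appl. 200
(1996), 332--354.

\bibitem{BCLP} M. Bramanti, G. Cupini, E. Lanconelli, E. Priola, \emph{Global $L^p$
estimates for degenerate Ornstein-Uhlenbeck operators}, Math. Z. 266 (2010), 789--816.

\bibitem{CSS} S. Cameron, L. Silvestre, S. Snelson, \emph{Global a priori estimates for
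the inhomogeneous Landau equation with moderately soft potentials}, Ann. Inst. H.
Poincar\'e C 35 (2018), 625--642.

\bibitem{CM} K. Carrapatoso, S. Mischler, \emph{The Landau equation in a domain},
arXiv:2407.09031.

\bibitem{Ca} J. A. Carrillo, \emph{Global weak solutions for the initial-boundary-value
problems to the Vlasov-Poisson-Fokker-Planck system}, Math. Methods Appl. Sci. 21
(1998), 907--938.

\bibitem{De} P. Degond, \emph{Global existence of smooth solutions for the
Vlasov-Fokker-Planck equation in 1 and 2 space dimensions}, Ann. Sci. \'Ecole Norm. Sup.
19 (1986), 519--542.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport
theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{DGY} H. Dong, Y. Guo, T. Yastrzhembskiy, \emph{Kinetic Fokker-Planck and Landau
equations with specular reflection boundary condition}, Kinet. Relat. Models 15 (2022),
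467--516. Statements are cited from arXiv:2111.09840.

\bibitem{DY} H. Dong, T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic
Kolmogorov-Fokker-Planck equations in nondivergence form}, Arch. Ration. Mech. Anal. 245
(2022), 501--564.

\bibitem{Fo} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent
Lie groups}, Ark. Mat. 13 (1975), 161--207.

\bibitem{G} Y. Guo, \emph{The Landau equation in a periodic box}, Comm. Math. Phys. 231
(2002), 391--434.

\bibitem{GHJO} Y. Guo, H. J. Hwang, J. W. Jang, Z. Ouyang, \emph{The Landau equation with
the specular reflection boundary condition}, Arch. Ration. Mech. Anal. 236 (2020),
1389--1454.

\bibitem{Lb} G. M. Lieberman, \emph{Regularized distance and its applications}, Pacific
J. Math. 117 (1985), 329--352.

\bibitem{Li} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et
probl\`emes aux limites}, Springer, 1961.

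\bibitem{NV} L. Niebel, L. Valentini, \emph{Sharp kinetic trace theory},
arXiv:2607.24708.

\bibitem{Ni} F. Nier, \emph{Boundary conditions and subelliptic estimates for geometric
Kramers-Fokker-Planck operators on manifolds with boundaries}, arXiv:1309.5070.

\bibitem{OW} Z. Ouyang, L. Wu, \emph{Global well-posedness of Landau equation in bounded
domains}, arXiv:2610.40517.

\bibitem{PR} S. Polidoro, M. A. Ragusa, \emph{Sobolev-Morrey spaces related to an
ultraparabolic equation}, Manuscripta Math. 96 (1998), 371--392.

\bibitem{RW} X. Ros-Oton, M. Weidner, \emph{Optimal regularity for kinetic Fokker-Planck
equations in domains}, arXiv:2505.11943.

\bibitem{Si} L. Silvestre, \emph{H\"older estimates for kinetic Fokker-Planck equations
up to the boundary}, arXiv:2206.12387.

\bibitem{Va} L. Valentini, \emph{Well-posedness of the Kolmogorov-Fokker-Planck equation
on bounded domains}, arXiv:2606.19198.

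\bibitem{Zh} Y. Zhu, \emph{Regularity of kinetic Fokker-Planck equations in bounded
domains}, arXiv:2206.04536.

\end{thebibliography}

\end{document}
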